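\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\T}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\R}{\mathbb R}

\title{An elementary proof of quadratic divergence for\\
Teichm\"uller space and the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duchin and Rafi proved that geodesic rays in Teichm\"uller space and in the
mapping class group diverge at most quadratically, and that this rate is
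attained. We prove both statements from classical surface theory, without a
distance formula, the product regions theorem, a contraction theorem, or
hyperbolicity of the curve complex. The main new step is the lower bound in
the mapping class group, which comes from an Euler characteristic count for
graphs drawn on the surface.
\end{abstract}

\section{Introduction}

The cost of walking around a ball is linear in its radius in the Euclidean
plane and exponential in the hyperbolic plane. In Teichm\"uller space and the
mapping class group it is quadratic. To make this precise, let
$\gamma_1,\gamma_2$ be geodesic rays from a point $x$ of a geodesic space, and
let $B_t(x)$ be the open ball. The \emph{divergence}
$\dv(\gamma_1,\gamma_2,t)$ is the infimum of the lengths of paths from
$\gamma_1(t)$ to $\gamma_2(t)$ that avoid $B_t(x)$.

Throughout, $S$ is a connected oriented surface of genus $g$ with $p$
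punctures, where $3g+p>4$. The space $X$ is either $\T(S)$ with the
Teichm\"uller metric, or the Cayley graph of $\Mod(S)$ for an arbitrary finite
generating set, with $d(y,z)=|y^{-1}z|$. Both are proper geodesic spaces. A
constant is \emph{uniform} if it depends only on $S$ and the generating set.
We give new proofs of the two main theorems of Duchin and Rafi \cite{DR}.

\begin{introthm}\label{thm:upper}
There is a uniform constant $c$ such that any two geodesic rays in $X$ from a
common point satisfy
\[
\dv(\gamma_1,\gamma_2,t)\le ct^2+c\qquad\text{for all }t\ge0 .
\]
\end{introthm}

The outline of the detour comes from \cite{DR}. One moves far away by pinching
or twisting a curve, and then exchanges that curve for a disjoint one $O(t)$
times, at a cost of $O(t)$ each time. In $\T(S)$ we make each exchange by
cutting and pasting two conformal structures along an annulus. The curves are
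read off along the two given rays, so counting them requires no combinatorial
model for the metric.

\begin{introthm}\label{thm:lower}
There is a uniform constant $c$ such that for every $x\in X$ there are geodesic
rays $\gamma_-,\gamma_+$ from $x$ and a constant $c_x$ with
\[
\dv(\gamma_-,\gamma_+,t)\ge t^2/c-c_x\qquad\text{for all }t\ge0 .
\]
By Theorem~\ref{thm:upper}, these rays diverge at exactly the quadratic rate.
\end{introthm}

In $\Mod(S)$, translating the rays makes $c_x$ uniform. In $\T(S)$ it must
depend on $x$ (Remark~\ref{rem:basepoint}).

For the proof, a pseudo-Anosov map is used to assign a height to each point of
$X$. We show that if $y$ is low and $z$ is high, then the distance from $y$ to
the origin is at most linear in $d(y,z)$. In $\T(S)$ this is a short
computation with extremal length. In $\Mod(S)$ we observe that every embedded
geodesic arc on the surface determines a coarsely Lipschitz map of the group to
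itself, with constants independent of the arc. For a suitable arc, the map
coarsely fixes $y$ and sends $z$ near the origin.

\smallskip
The earlier proofs use considerably more. Those in \cite{DR} rest on Minsky's
product regions and quasi-projection theorems \cite{Mi2,Mi3}, Rafi's distance
formula \cite{R}, and the work of Masur and Minsky \cite{MM1,MM2}. The last of
these also underlies Behrstock's treatment of $\Mod(S)$ \cite{B}, and every
other proof of the quadratic lower bound for general $\Mod(S)$ that we know.
Those methods apply to all cobounded geodesics; we treat a single
pseudo-Anosov direction, which is all that Theorem~\ref{thm:lower} requires.
Behrstock and Dru\c tu \cite{BD} derive upper bounds on divergence from
thickness, a property that Durham \cite{Du} establishes for $\T(S)$ using a
combinatorial model. The detour of \cite{DR} has recently been adapted to
surfaces of infinite type \cite{BQR}.

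Several of our steps have antecedents. The choice between two directions at the
start of the detour is a variant of the pushing-off lemma of \cite{DR}.
Comparing the extremal lengths of two laminations and estimating with
intersection numbers are ideas from \cite{Mi3}, and
inequality~\eqref{eq:gromov} below is the elementary direction of Miyachi's
description of the Gromov product \cite{Miy}. Lemma~\ref{lem:twist} is due to
Farb, Lubotzky and Minsky \cite{FLM}, and we include a version of their
relative twisting proof. The map determined by an arc is related to Hatcher's
surgery flow \cite{H}, Mosher's combing \cite{Mo}, and the Lipschitz
retractions onto stabilizers of arcs and curves described in \cite{DP,HM}. To
our knowledge, its construction by choosing subgraphs and its use for
divergence are new.

\section{Background}

We list the classical facts that will be used, and then reduce each theorem to
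a property that can be checked separately in the two spaces. Fix a complete
hyperbolic metric $\sigma$ of finite area on $S$. The \emph{origin} $o\in X$ is
$\sigma$ or the identity element.

\subsection*{Curves and hyperbolic length.}
A \emph{curve} is an isotopy class of essential, non-peripheral simple closed
curves. Two curves are \emph{adjacent} if they are distinct and have disjoint
representatives. The resulting curve graph is connected, since $3g+p>4$. For
$y\in\T(S)$ we write $\ell_y$ for hyperbolic length, and for $y\in\Mod(S)$ we
put $\ell_y=\ell_{y\sigma}$. The following facts about $y,z\in\T(S)$ are
standard \cite{Bu,FM}.

\begin{itemize}
\item \emph{Bers' theorem.} There is a uniform $L_0$ such that $y$ has a pants
decomposition with lengths at most $L_0$. In particular it has two adjacent
curves of length at most $L_0$.
\item \emph{Collar lemma.} The neighborhood of radius
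$\arcsinh(1/\sinh(\ell/2))$ of a simple closed geodesic of length $\ell$ is an
embedded annulus, its \emph{collar}. Adjacent curves have disjoint collars.
Within the collar, the $r$-neighborhood of the geodesic is conformally a flat
cylinder of modulus $(2/\ell)\arctan\sinh r$, whose circles are the
equidistant curves.
\item \emph{Schwarz lemma.} The central circle of an annulus of modulus $M$ in
$y$ has hyperbolic length at most $\pi/M$.
\item \emph{Wolpert's inequality.}
$\ell_z(\alpha)\le e^{2d(y,z)}\ell_y(\alpha)$ for every curve $\alpha$.
\item \emph{Mumford's theorem.} For $\epsilon>0$, the group $\Mod(S)$ acts
cocompactly on the set of $y$ having no curve shorter than $\epsilon$.
\end{itemize}

\begin{lemma}[Chains]\label{lem:chain}
There are uniform $L\ge L_0$ and $k$ with the following property. Let $y,z$ be
points of $\T(S)$, or elements of $\Mod(S)$, with $d(y,z)\le1$. If
$\ell_y(\alpha)\le L_0$ and $\ell_z(\beta)\le L_0$, then there is a path
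$\alpha=\alpha_0,\dots,\alpha_m=\beta$ in the curve graph with $1\le m\le k$
and $\ell_y(\alpha_j)\le L$ for all $j$.
\end{lemma}

\begin{proof}
By Wolpert's inequality, both curves have length at most a uniform
$L_1\ge L_0$ at $y$. By the collar lemma there is $\epsilon<L_1$ such that a
curve shorter than $\epsilon$ crosses no curve of length at most $L_1$. If $y$
has such a curve, it is adjacent to every other curve of length at most $L_1$,
and there is at least one other. So a path with $m\in\{1,2\}$ exists.

Otherwise Mumford's theorem lets us assume that the metric lies in a fixed
compact subset of $\T(S)$. Only finitely many curves have length at most $L_1$
somewhere on this set. Join each pair of them, equal or not, by a path of
positive length. The finitely many curves used have bounded length on the
compact set.
\end{proof}

From now on, $\alpha$ is \emph{short at $y$} if $\ell_y(\alpha)\le L$.

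\subsection*{Quasiconformal maps.}
We represent points of $\T(S)$ by measurable conformal structures on $S$, and
use two standard facts \cite{A}.

\begin{itemize}
\item[(Q1)] If the identity map between two structures has dilatation at most
$e^{2s}$, then scaling its Beltrami coefficient by a factor running from $0$ to
$1$ joins them by a path of length at most $s$. Along this path the structure
does not change on the set where the two structures agree.
\item[(Q2)] Given $K\ge1$ and $\rho>0$, there is $\rho'$ such that every
$K$-quasiconformal homeomorphism of hyperbolic surfaces takes the
$\rho$-neighborhood of a closed geodesic into the $\rho'$-neighborhood of the
corresponding geodesic. If $K$ is close enough to $1$, depending only on
$\rho$, one can take $\rho'=2\rho$.
\end{itemize}
To see (Q2), lift to the unit disc so that the point in question and its image
are both $0$. The $K$-quasiconformal self-maps fixing $0$ form a compact family
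of homeomorphisms of the closed disc, and this family shrinks to the rotations
as $K\to1$.

\subsection*{Laminations and extremal length.}
Let $\ML$ be the space of compactly supported measured geodesic laminations on
$\sigma$, identified as usual with the space of measured foliations. Its
projectivization $\PML$ is compact, and the intersection number $i$ is
continuous. If curves converge to $\lambda$ in $\PML$, then every compact leaf
segment of $\lambda$ is a $C^1$ limit of segments of their geodesic
representatives.

Fix a pseudo-Anosov class $\phi$ once and for all. It has invariant laminations
$\lambda^\pm$ with $\phi\lambda^\pm=\kappa^{\pm1}\lambda^\pm$, where
$\kappa>1$, and $i(\lambda^+,\lambda^-)>0$. In each of them no leaf is closed,
every half-leaf is dense, and the complementary regions are discs with at most
one puncture. They are uniquely ergodic, so
\begin{equation}\label{eq:ue}
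i(\nu,\lambda^\pm)=0\quad\Longrightarrow\quad
\nu\text{ is a multiple of }\lambda^\pm .
\end{equation}
See \cite{CB,FLP,PH} for this material.

For $y\in\T(S)$, let $\|\nu\|_y$ be the square root of the extremal length of
$\nu$. It is positive, continuous and homogeneous of degree one on
$\ML\setminus\{0\}$. We need Kerckhoff's formula \cite{K} and a length--area
inequality \cite[Lemma~5.1]{Mi1}:
\begin{equation}\label{eq:ext}
e^{d(y,z)}=\max_{\nu\ne0}\frac{\|\nu\|_y}{\|\nu\|_z},
\qquad\qquad
i(\nu,\nu')\le\|\nu\|_y\,\|\nu'\|_y .
\end{equation}

\subsection*{A criterion for the upper bound.}

\begin{definition}
A system of \emph{escape paths} consists of uniform constants $C\ge1$ and
$\delta>0$, with $1/\delta$ an integer, and a $C$-Lipschitz path
$y_\alpha\colon[0,\infty)\to X$ starting at $y$, for each $y$ and each $\alpha$
short at $y$. For adjacent curves $\alpha,\beta$ we require:
\begin{itemize}
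\item[(E1)] If both are short at $y$, then
$d(y_\alpha(u),y_\beta(v))\ge u/C-C$ for all $u,v\ge0$.
\item[(E2)] If $\alpha$ is short at $y$, $\beta$ is short at $z$, and
$d(y,z)\le\delta$, then for each integer $u\ge0$ there is a path from
$y_\alpha(u)$ to $z_\beta(u)$ of length at most $Cu+C$ that stays at distance
at least $u/C-C$ from $y$.
\end{itemize}
In the Cayley graph, $y$ and $z$ range over vertices and $\delta=1$.
\end{definition}

\begin{lemma}\label{lem:upper}
If $X$ has a system of escape paths, then Theorem~\ref{thm:upper} holds for
$X$.
\end{lemma}

\begin{proof}
Let $x$ be the basepoint, and let $R$ be the least integer greater than
$t+C^2(2t+C)$. At $y=\gamma_i(R)$, take adjacent curves $\alpha,\beta$ of
length at most $L_0$. One of the paths $y_\alpha,y_\beta$ avoids $B_t(x)$.
Indeed, if $y_\alpha(u)$ and $y_\beta(v)$ both lay in the ball, then (E1) would
give $u\le C(2t+C)$, and so $R=d(x,y)\le t+Cu<R$.

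Now travel along the rays from $\gamma_1(R)$ through $x$ to $\gamma_2(R)$, in
$2R/\delta$ steps of length $\delta$. At each stop choose a curve of length at
most $L_0$. At the two ends, choose curves whose escape paths avoid $B_t(x)$.
Put $u=\lceil C(R+t+C)\rceil$. For consecutive stops $y,z$ with chosen curves
$\alpha,\beta$, Lemma~\ref{lem:chain} and (E2) give a path
\[
y_\alpha(u)\to y_{\alpha_1}(u)\to\dots\to y_{\alpha_{m-1}}(u)\to z_\beta(u)
\]
of length at most $k(Cu+C)$. It stays at distance at least $R+t$ from $y$, and
$d(x,y)\le R$, so it avoids $B_t(x)$.

Concatenate these paths, and connect the two ends to $\gamma_1(t)$ and
$\gamma_2(t)$ along the chosen escape paths and the rays. The result avoids
$B_t(x)$ and has length at most
\[
2R+2Cu+(2R/\delta)\,k\,(Cu+C).
\]
Both $R$ and $u$ are at most a uniform multiple of $t+1$.
\end{proof}

\subsection*{A criterion for the lower bound.}

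\begin{definition}
A \emph{height function} is a Lipschitz function $h\colon X\to\R$ with
$h(\phi y)=h(y)+1$, for which there are constants $H,C>0$ such that
\begin{equation}\label{eq:height}
h(y)\le-H\ \text{ and }\ h(z)\ge H
\quad\Longrightarrow\quad d(o,y)\le C\,d(y,z)+C .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:lower}
If $X$ has a height function, then Theorem~\ref{thm:lower} holds for $X$.
\end{lemma}

\begin{proof}
Fix an integer $N\ge2H+1$, and put $D=N\,d(o,\phi o)$ and $K=C+1$. Given $x$,
call $f(y)=(h(y)-h(x))/N$ the \emph{level} of $y$.

Suppose $|f(y)-f(z)|=1$. The interval between $h(y)$ and $h(z)$ contains
$[m-H,m+H]$ for some integer $m$, and $|m|\le N|f(y)|+|h(x)|+N$. Apply
\eqref{eq:height} to $\phi^{-m}y$ and $\phi^{-m}z$, in the appropriate order.
With the triangle inequality this gives $d(\phi^mo,y)\le K\,d(y,z)+C$. Since
$d(o,\phi^mo)\le|m|\,d(o,\phi o)$, we obtain
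\begin{equation}\label{eq:level}
|f(y)-f(z)|=1\quad\Longrightarrow\quad d(x,y)\le D\,|f(y)|+K\,d(y,z)+E ,
\end{equation}
where $E$ is the only constant that depends on $x$. We may assume
$E\ge2d(x,o)$.

\emph{The rays.} The point $\phi^{nN}x$ has level $n\ge0$ and lies within
$Dn+E$ of $x$. On a geodesic from $x$ to this point, let $t_j$ be the first
time at which the level is $j$, for $0\le j\le n$. Choose $j$ to maximize
$t_j-Dj$. If $j=n$, the maximum is at most $E$. If $j<n$, then
$0<t_{j+1}-t_j\le D$, and \eqref{eq:level} bounds the maximum by $E'=KD+E$.
Hence $t_j\le Dj+E'$ for every $j$.

As $n\to\infty$, a subsequence of these geodesics converges to a geodesic ray
$\gamma_+$ from $x$. It reaches each integer level $j\ge0$ by time $Dj+E'$.
Using $\phi^{-nN}x$ in the same way, we get a ray $\gamma_-$ that reaches level
$-j$ by time $Dj+E'$.

\emph{The estimate.} Let $\Lambda\ge1/D$ be a Lipschitz constant for $h/N$.
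Let $t\ge4E$ and $n=\lceil\Lambda t\rceil$, and let $P$ be a path from
$\gamma_-(t)$ to $\gamma_+(t)$ avoiding $B_t(x)$. The rays $\gamma_\pm$ reach
levels $\pm n$ at times between $t$ and $Dn+E'$. Extend $P$ along the rays to
those points. The extended path still avoids $B_t(x)$.

Let $y_j$ be its first point of level $j$; these points occur in order. For
each integer $0\le j<t/(2D)$, inequality~\eqref{eq:level} gives
\[
t\le d(x,y_j)\le t/2+K\,d(y_j,y_{j+1})+t/4 ,
\]
so $d(y_j,y_{j+1})\ge t/(4K)$. Summing over $j$,
\[
\operatorname{length}(P)\ge\frac{t^2}{8KD}-2\bigl(D\lceil\Lambda t\rceil+E'\bigr).
\]
The theorem follows with $c=16KD$ and $c_x$ sufficiently large.
\end{proof}

\section{Divergence in Teichm\"uller Space}

\subsection*{Stretching annuli for the upper bound.}
Fix $\rho>0$ such that geodesics of length at most $e^2L$ have collars of
radius greater than $2\rho$. If $\alpha$ is short at $y$, let $A(y,\alpha)$ be
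the $\rho$-neighborhood of its geodesic. This is a flat cylinder of modulus
$a/\ell_y(\alpha)$, where $a=2\arctan\sinh\rho$.

Define $y_\alpha(u)$ by multiplying the height of this cylinder by $e^{2u}$ and
leaving the rest of the conformal structure unchanged. The path $y_\alpha$ is
$1$-Lipschitz. If $w$ is \emph{any} conformal structure that agrees with
$y_\alpha(u)$ on $A(y,\alpha)$, then the Schwarz lemma and Wolpert's inequality
give
\begin{equation}\label{eq:pinch}
\ell_w(\alpha)\le\frac\pi a\,e^{-2u}\,\ell_y(\alpha)
\qquad\text{and}\qquad
d(y,w)\ge u-\tfrac12\log\frac\pi a .
\end{equation}

\begin{prop}\label{prop:Tescape}
The paths $y_\alpha$ form a system of escape paths in $\T(S)$.
\end{prop}

\begin{proof}
(E1) Put $w=y_\beta(v)$ and $B=A(y,\beta)$. By the first inequality in
\eqref{eq:pinch}, applied to $y_\alpha(u)$, and Wolpert's inequality, it is
enough to bound $\ell_y(\alpha)/\ell_w(\alpha)$ uniformly from above.

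Within the $2\rho$-neighborhood of $\beta$ in $y$, the cylinder $B$ is flanked
by two cylinders of modulus at least
$M=(\arctan\sinh2\rho-\arctan\sinh\rho)/L$. These are unchanged in $w$. So in
$w$, each point of $B$ lies on the central circle of an annulus of modulus
$2M$. This circle has hyperbolic length at most $\pi/(2M)$. It is homotopic to
$\beta$, so it is not contained in the collar of $\alpha$ in $w$.

Choose $\epsilon\le L$ so that geodesics shorter than $\epsilon$ have collars
of radius greater than $\rho+\pi/(2M)$. If $\ell_w(\alpha)<\epsilon$, it
follows that $A(w,\alpha)$ misses $B$. This annulus then has the same modulus
in $y$ as in $w$, and so $\ell_y(\alpha)\le(\pi/a)\,\ell_w(\alpha)$. If
$\ell_w(\alpha)\ge\epsilon$, then
$\ell_y(\alpha)\le(L/\epsilon)\,\ell_w(\alpha)$.

(E2) Choose $\delta\le1$, with $1/\delta$ an integer, so that (Q2) holds with
$K=e^{2\delta}$ and $\rho'=2\rho$. Identify the surfaces $y$ and $z$ by the
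Teichm\"uller map. Since $\ell_z(\alpha)\le e^2L$, the annulus $A=A(y,\alpha)$
lies in the collar of $\alpha$ in $z$. It is therefore disjoint from
$B=A(z,\beta)$.

Let $w$ be the conformal structure equal to $y_\alpha(u)$ on $A$ and to
$z_\beta(u)$ off $A$. By (Q1) we get two paths
\[
y_\alpha(u)\longrightarrow w\longrightarrow z_\beta(u),
\]
each of length at most $2u+d(y,z)$. The first does not change the structure on
$A$, and the second does not change it on $B$. By \eqref{eq:pinch}, the first
stays at distance at least $u-\frac12\log(\pi/a)$ from $y$, and the second
stays at least that far from $z$. Since $d(y,z)\le1$, this proves (E2).
\end{proof}

With Lemma~\ref{lem:upper}, this proves Theorem~\ref{thm:upper} for $\T(S)$.

\subsection*{Extremal length and the quadratic rate.}

\begin{prop}\label{prop:Theight}
The function
$\displaystyle h(y)=\frac1{2\log\kappa}\,
\log\frac{\|\lambda^-\|_y}{\|\lambda^+\|_y}$
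is a height function on $\T(S)$.
\end{prop}

\begin{proof}
It is Lipschitz by Kerckhoff's formula, and $h(\phi y)=h(y)+1$ because
$\|\nu\|_{\phi y}=\|\phi^{-1}\nu\|_y$. For each $y$, Kerckhoff's formula
provides $\nu_y$ with $\|\nu_y\|_o=1$ and $\|\nu_y\|_y=e^{-d(o,y)}$. By
\eqref{eq:ext},
\[
i(\nu_y,\lambda^-)\le e^{-d(o,y)}\,\|\lambda^-\|_y
=\kappa^{2h(y)}\,e^{-d(o,y)}\,\|\lambda^+\|_y
\le\kappa^{2h(y)}\,\|\lambda^+\|_o .
\]
The set $\{\nu:\|\nu\|_o=1\}$ is compact, so \eqref{eq:ue} shows that
$\nu_y\to\lambda^-/\|\lambda^-\|_o$ as $h(y)\to-\infty$. Symmetrically,
$\nu_z\to\lambda^+/\|\lambda^+\|_o$ as $h(z)\to+\infty$. Hence there are
$H,\epsilon>0$ such that $i(\nu_y,\nu_z)\ge\epsilon$ whenever $h(y)\le-H$ and
$h(z)\ge H$. On the other hand, \eqref{eq:ext} gives
\begin{equation}\label{eq:gromov}
i(\nu_y,\nu_z)\le\|\nu_y\|_y\,\|\nu_z\|_y\le e^{\,d(y,z)-d(o,y)-d(o,z)} .
\end{equation}
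So $d(o,y)\le d(y,z)+\log(1/\epsilon)$ for such $y$ and $z$.
\end{proof}

With Lemma~\ref{lem:lower}, this proves Theorem~\ref{thm:lower} for $\T(S)$.

\begin{remark}\label{rem:basepoint}
The constant $c_x$ cannot be uniform in $\T(S)$. Fix $t$, and take $R$ and $u$
as in Lemma~\ref{lem:upper}. Let two adjacent curves $\alpha,\beta$ be
sufficiently short at $x$, depending on $t$. For any two rays from $x$, both
curves are short at $y=\gamma_1(R)$ and $z=\gamma_2(R)$, and their collars are
so wide that (Q2), with $K=e^{4R}$, makes $A(y,\alpha)$ disjoint from
$A(z,\beta)$. The proof of (E2) then joins $y_\alpha(u)$ directly to
$z_\beta(u)$ outside $B_t(x)$, with length at most $4u+4R$. At most one further
exchange is needed at each end. So for this $x$ and this $t$, all pairs of rays
have divergence at most a uniform multiple of $t+1$.
\end{remark}

\section{The Mapping Class Group}

In this section all curves are realized as geodesics of $\sigma$. Fix a pair of
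curves $\mu$ that fills $S$, and write $T_\alpha$ for the Dehn twist about
$\alpha$.

\subsection*{Twisting for the upper bound.}

\begin{lemma}[Farb--Lubotzky--Minsky]\label{lem:twist}
For adjacent curves $\alpha,\beta$ there is a constant $c$ such that
$|u|\le c\,|T_\alpha^uT_\beta^v|+c$ for all integers $u,v$.
\end{lemma}

\begin{proof}
Fix a lift $\tilde\alpha$ of $\alpha$ to the hyperbolic plane, and a generator
$\tau$ of its stabilizer. Call another lift $l$ of $\alpha$ a \emph{neighbor}
if no lift separates it from $\tilde\alpha$. Let $s(l)\in\R$ be the position
along $\tilde\alpha$ of the point closest to $l$, scaled so that
$s(\tau l)=s(l)+1$. On each side of $\tilde\alpha$, the function $s$ orders the
neighbors as they occur along the circle at infinity.

Let $\eta$ be a curve crossing $\alpha$. A lift of $\eta$ that crosses
$\tilde\alpha$ contains an open segment $e$ running from a left neighbor $l_-$
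to a right neighbor $l_+$. Call $s(l_+)-s(l_-)$ a \emph{slope} of $\eta$. Since
$e$ crosses just one lift of $\alpha$, it covers each point of $\eta$ at most
twice. Slopes have two properties.

First, any slopes of $\eta$ and $\eta'$ differ by at most $4i(\eta,\eta')+1$.
Indeed, let $e',l'_\pm$ be the data for $\eta'$. For every integer $j$ strictly
between $s(l_-)-s(l'_-)$ and $s(l_+)-s(l'_+)$, the endpoints of $e$ and
$\tau^je'$ alternate around the convex region bounded by the neighbors, so
these segments cross. Distinct $j$ give distinct pairs in $e\times e'$ lying
over a crossing of $\eta$ with $\eta'$, and there are at most $4i(\eta,\eta')$
such pairs.

Second, if $b$ is a slope of $\eta$, then $b\pm u$ is a slope of
$T_\alpha^u\eta$, with the sign fixed by conventions. This is because
$T_\alpha$ has a lift that fixes the left neighbors and acts as $\tau^{\pm1}$
on the right ones.

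Now fix $\eta$ crossing $\alpha$ and disjoint from $\beta$. Let
$1=y_0,\dots,y_n=T_\alpha^uT_\beta^v$ be a geodesic in the Cayley graph, and
choose $\eta_j\in y_j\mu$ crossing $\alpha$. Consecutive terms of
\[
\eta,\ \eta_0,\ \eta_1,\ \dots,\ \eta_n,\ y_n\eta=T_\alpha^u\eta
\]
intersect at most $I$ times, where $I$ depends only on $\eta$, $\mu$ and the
generating set. The two properties give $|u|\le(n+2)(4I+1)$.
\end{proof}

\begin{prop}\label{prop:Mescape}
Put $y_\alpha(u)=T_\alpha^u\,y$ for integers $u\ge0$, and interpolate by
geodesics. These paths form a system of escape paths in $\Mod(S)$.
\end{prop}

\begin{proof}
Translating by $y^{-1}$, we may assume $y=1$. The curves in (E1) and (E2) then
have bounded $\sigma$-length, so they belong to a fixed finite set. Hence the
paths are uniformly Lipschitz, and the constant in Lemma~\ref{lem:twist} is
uniform. That lemma gives (E1), since
$d(T_\alpha^u,T_\beta^v)=|T_\alpha^{-u}T_\beta^v|$. For (E2), follow
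\[
T_\alpha^u\longrightarrow T_\alpha^uT_\beta^u\longrightarrow
T_\beta^u\longrightarrow T_\beta^u z=z_\beta(u),
\]
changing one exponent by one at a time along the first two arrows. The twists
commute, so each such step has bounded length, and the last arrow has length at
most $1$. One of the two exponents always equals $u$, so
Lemma~\ref{lem:twist} gives the required distance from the identity.
\end{proof}

With Lemma~\ref{lem:upper}, this proves Theorem~\ref{thm:upper} for $\Mod(S)$.

\subsection*{Filling graphs and the quadratic rate.}
A connected finite graph embedded in $S$ \emph{fills} if each complementary
region, or \emph{face}, is a disc with at most one puncture. Any two filling
graphs meet, and a connected graph containing a filling graph fills. A
\emph{net} is a filling graph with no vertex of valence one. We regard it as a
subset of $S$, so vertices of valence two are immaterial. Its \emph{rank} is
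$1-\chi$.

A filling graph can be \emph{pruned} to a net of the same rank by repeatedly
removing a vertex of valence one together with its edge. If the graph contains
an embedded arc $J$, pruning shortens $J$ only from its ends. So the resulting
net meets $J$ in a connected set, where we count the empty set as connected.

\begin{lemma}[Nets determine mapping classes]\label{lem:nets}
One can assign an element $[\Gamma]\in\Mod(S)$ to each isotopy class of nets so
that the following holds. For every $r$ there is $c_r$ such that
\[
d\bigl([y\Gamma],y[\Gamma]\bigr)\le c_r
\qquad\text{and}\qquad
d\bigl([\Gamma],[\Gamma']\bigr)\le c_r
\]
for all $y\in\Mod(S)$ and all nets $\Gamma\subseteq\Gamma'$ of rank at most
$r$.
\end{lemma}

\begin{proof}
A net of rank at most $r$ has at most $3r$ edges once vertices of valence two
are erased. So the isotopy classes of such nets, and of nested pairs of them,
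fall into finitely many $\Mod(S)$-orbits. Each net has finite stabilizer,
because a homeomorphism that fixes every oriented edge is isotopic to the
identity, by the Alexander trick in each face.

Choose a representative of each orbit of nets, and let $[\Gamma]$ be any
element taking the representative to $\Gamma$. Then $[y\Gamma]^{-1}y[\Gamma]$
stabilizes the representative, so it lies in a finite set depending only on
$r$. This is the first inequality. It reduces the second to checking one pair
from each of finitely many orbits.
\end{proof}

For $y\in\Mod(S)$, let $G_y$ be the union of the two geodesics of $y\mu$. This
is a net. It is isotopic to $yG_1$, since minimal position for a pair of curves
is unique up to isotopy \cite{FM}. By Lemma~\ref{lem:nets},
\begin{equation}\label{eq:Gy}
d\bigl(y,[G_y]\bigr)\ \text{ is uniformly bounded.}
\end{equation}

Let $J$ be an embedded compact geodesic arc in $S$. A \emph{$J$-net for $y$} is
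a net $\Gamma\subseteq G_y\cup J$ such that $\Gamma\cap J$ is connected. The
map described in the introduction sends $y$ to $[\Gamma]$, for any such
$\Gamma$ of bounded rank. In the next lemma, $J$ may cross $G_y$ and $G_z$
arbitrarily many times.

\begin{lemma}[Lipschitz property]\label{lem:Lip}
For every $r$ there is a constant $c$, independent of $J$, such that if
$\Gamma$ and $\Gamma'$ are $J$-nets of rank at most $r$ for $y$ and $z$
respectively, then
\[
d\bigl([\Gamma],[\Gamma']\bigr)\le c\,d(y,z)+c .
\]
\end{lemma}

\begin{proof}
We may assume that $r$ is at least the rank of $G_1$. We first check that every
$w\in\Mod(S)$ has a $J$-net of rank at most $r$. If $J$ misses $G_w$, take
$G_w$. Otherwise $G_w\cup J$ is a filling graph. Suppose it has more than one
face, and some face $F$ is unpunctured. The edges with $F$ on exactly one side
form a nonzero cycle mod $2$, so they do not all lie in the arc $J$. Deleting
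one that is not in $J$ merges $F$ with another face, and leaves a filling graph
containing $J$. Repeat until there are $\max(p,1)$ faces. No filling graph has
fewer, so by Euler's formula the rank is now at most that of $G_1$. Pruning
gives the required $J$-net.

By choosing such a net at each vertex of a geodesic from $y$ to $z$, we reduce
to the case $d(y,z)\le1$. The geodesics of $y\mu\cup z\mu$ then have at most
$V$ crossing points, with $V$ uniform. Make $G_y\cup G_z\cup J$ into a graph
whose vertices are these crossing points and finitely many points of $J$. The
nets $\Gamma$ and $\Gamma'$ are subgraphs, since they have no vertices of
valence one. So every component of $\Gamma\cap\Gamma'$ contains a vertex. At
most one component meets $J$, because $\Gamma\cap\Gamma'\cap J$ is an
intersection of two subintervals of $J$. Therefore
$\chi(\Gamma\cap\Gamma')\le V+1$, and the net $\Gamma\cup\Gamma'$ has rank
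\[
1-\chi(\Gamma)-\chi(\Gamma')+\chi(\Gamma\cap\Gamma')\le2r+V .
\]
It contains both $\Gamma$ and $\Gamma'$, so
$d([\Gamma],[\Gamma'])\le2c_{2r+V}$ by Lemma~\ref{lem:nets}.
\end{proof}

It remains to choose the arc. We use the usual decomposition of a lamination
into bands by first return to a transversal.

\begin{lemma}[A fixed net]\label{lem:fixed}
There are a net $\Gamma_0$ and neighborhoods $U^\pm$ of $\lambda^\pm$ in $\PML$
with the following property. For any curves $\alpha\in U^-$ and
$\beta\in U^+$, there are an embedded arc $J\subset\alpha$ and a net
$\Gamma\subseteq\beta\cup J$, isotopic to $\Gamma_0$, with $\Gamma\cap J$
connected.
\end{lemma}

\begin{proof}
Take a compact leaf segment $J_0$ of $\lambda^-$ that crosses $\lambda^+$ and
has its endpoints off $\lambda^+$. Every half-leaf of $\lambda^+$ meets $J_0$,
so $J_0$ cuts $\lambda^+$ into compact arcs. Nearby arcs are parallel: together
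with two subarcs of $J_0$, they bound a rectangle in the surface cut along
$J_0$. By compactness there are finitely many parallel families, and each is
closed. Let $I_0$ be the union of the outermost arcs of all the families.

Each face of the connected graph $I_0\cup J_0$ is either the rectangle spanned
by a family, or one of the pieces into which $J_0$ cuts a complementary region
of $\lambda^+$. So this graph fills. Let $\Gamma_0$ be the net obtained by
pruning it.

The components of $I_0$ are finitely many disjoint leaf segments. Prolong them
slightly so that they end off $J_0$; this does not affect $\Gamma_0$. They now
meet $J_0$ only in transverse crossings at interior points. Consequently a
$C^1$-small perturbation of all these arcs does not change the isotopy class of
their union. If $\alpha$ and $\beta$ are close enough to $\lambda^-$ and
$\lambda^+$ in $\PML$, they contain such perturbations $J$ of $J_0$ and $I$ of
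$I_0$. Prune $I\cup J$ to obtain $\Gamma$.
\end{proof}

Write $i(y\mu,\nu)$ for the sum of $i(\alpha,\nu)$ over the two curves
$\alpha\in y\mu$. It is positive for $\nu\ne0$, since $\mu$ fills.

\begin{prop}\label{prop:Mheight}
The function
$\displaystyle h(y)=\frac1{2\log\kappa}\,
\log\frac{i(y\mu,\lambda^-)}{i(y\mu,\lambda^+)}$,
extended linearly over edges, is a height function on the Cayley graph of
$\Mod(S)$.
\end{prop}

\begin{proof}
The relations $\phi\lambda^\pm=\kappa^{\pm1}\lambda^\pm$ give
$h(\phi y)=h(y)+1$. For each generator $s$, the function
$\log\bigl(i(s\mu,\cdot)/i(\mu,\cdot)\bigr)$ is continuous on $\PML$ and hence
bounded. Evaluating it at $y^{-1}\lambda^\pm$ bounds $|h(ys)-h(y)|$, so $h$ is
Lipschitz. It therefore suffices to prove \eqref{eq:height} for vertices.

If $h(y)\le-H$, then some $\alpha\in y\mu$ has
$i(\alpha,\lambda^-)\le\kappa^{-2H}\,i(\alpha,\lambda^+)$. For $H$ large,
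\eqref{eq:ue} and the compactness of $\PML$ force $\alpha\in U^-$. Likewise,
for $H$ large and $h(z)\ge H$, some $\beta\in z\mu$ lies in $U^+$.

Take $J$ and $\Gamma$ from Lemma~\ref{lem:fixed}. Then $\Gamma$ is a $J$-net
for $z$, and $[\Gamma]=[\Gamma_0]$. Since $J\subset\alpha\subset G_y$, the net
$G_y$ is itself a $J$-net for $y$. Apply Lemma~\ref{lem:Lip}, with $r$ the
larger of the ranks of $G_1$ and $\Gamma_0$:
\[
d\bigl([G_y],[\Gamma_0]\bigr)\le c\,d(y,z)+c .
\]
The element $[\Gamma_0]$ is fixed, and $[G_y]$ is uniformly close to $y$ by
\eqref{eq:Gy}. This proves \eqref{eq:height}.
\end{proof}

With Lemma~\ref{lem:lower}, this proves Theorem~\ref{thm:lower} for $\Mod(S)$.

\end{document}
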